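# Treatment Effect Estimation with Machine Learning on Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference on treatment effects from a single network with machine-learned nuisance functions has so far required the network to be sparse or to have special structure. We show that the direct effect needs no condition on the graph. It suffices that the total influence on each unit is bounded, which holds on every graph if outcomes are Lipschitz in neighborhood averages. We introduce masked cross-fitting, which limits the information a learner receives about its evaluation fold without making the two independent. With arbitrary learners that converge faster than $N^{-1/4}$, the resulting augmented inverse probability weighting (AIPW) estimator is equivalent to its oracle version. Dense graphs, hubs, unobserved weak ties, and peer effects in treatment selection are all allowed. The estimator converges to the realized direct effect at the parametric rate, with a Gaussian limit and the standard errors used for independent units. A second estimator achieves this uniformly over all graphs under a classical entropy condition, without assuming any learning rate. We prove that the $N^{-1/4}$ threshold is sharp, even in randomized experiments, and we determine the optimal rate for the expected average treatment effect (EATE) on every network.

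## 1 Introduction

When units interact, the treatment of one may change the outcome of another. A basic question is then what a unit's own treatment does, with the spillover from the others left as it is. With observational data, the answer requires adjusting for confounders. For independent units, the standard tool is AIPW (Robins et al., 1994) with cross-fitted machine learning (Chernozhukov et al., 2018).

Emmenegger et al. (2025) carry this tool over to a single network of $N$ units whose dependency graph has maximal degree $o(N^{1/4})$. One person with $N^{1/4}$ contacts violates this condition. So does a price or an infection rate that links everybody.

The main obstacle to relaxing the condition is cross-fitting itself, which discards every training unit that depends on the evaluation fold. With $K$ random folds and all degrees at least $d$, a unit survives with probability at most $(1-1/K)^{d+1}$. For fixed $K$, the training sets are therefore empty with high probability once $d\ge 2K\log N$. On a complete graph they are empty for every $K$.

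This paper removes the degree condition. Let $W\in\{0,1\}^N$ be the treatment vector, and let $m_i(w)$ be the mean outcome of unit $i$ under assignment $w$, given the covariates and the network. Our targets are

$$
\theta_N=\frac1N\sum_{i=1}^N\big(m_i(1,W_{-i})-m_i(0,W_{-i})\big),\qquad \theta_N^0=\mathbb E[\theta_N],\tag{1}
$$

where the first argument of $m_i$ is the unit's own treatment. The *realized direct effect* $\theta_N$ holds the other treatments at their observed values. The EATE $\theta_N^0$ averages over them (Sävje et al., 2021).

The key idea is that a learner need not be independent of its evaluation fold. It only has to know little about the treatments in that fold. With $K$ folds, we discard a training unit only if it is tied to the fold with strength above order $1/K$. We hide the fold's treatments from the learner and add noise to the training outcomes. The remaining ties then leak $O(N/K)$ nats in total, and every fold costs another $O(1)$. A learner with error $r_g$ contributes $r_g\sqrt{K+N/K}$ to the standardized estimation error. For $K\asymp\sqrt N$, this vanishes if $r_g=o(N^{-1/4})$, whatever the graph.

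### 1.1 Our Contribution and Comparison to Literature

Semiparametric inference from one observational network was developed by van der Laan (2014) for bounded degrees. Ogburn et al. (2024) allow degrees $o(N^{1/2})$, at a possibly slower rate. Leung (2022) and Leung and Loupos (2022) allow long-range interference but restrict the growth of neighborhoods. Dense networks are treated by Li and Wager (2022), Fan et al. (2025), and Park and Wager (2026), for randomized experiments on graphs that are drawn from or converge to a graphon. Cattaneo et al. (2025) study $\theta_N$ under Ising treatment assignment.

The closest work is Emmenegger et al. (2025) and Yu et al. (2026). The latter consider experiments, observe that only first-order neighbors must be excluded for the direct effect, and let $K$ grow with the average degree. Their inference assumes vanishing density and maximal degrees comparable to the average. We use the same exclusion rule for strong ties, together with a graph coloring as in Viviano (2025). Cao and Leung (2025) avoid cross-fitting for stable learners, and Balkus et al. (2026) give conditions under which ordinary cross-fitting tolerates correlated units.

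Our contribution has four parts. First, Theorem 2.4 establishes oracle equivalence for arbitrary learners without any condition on the degrees, the density, or a limit of the graph. Second, Theorem 2.6 and Corollary 2.7 show that the entropy condition giving $o(N^{-1/4})$ rates for independent data already suffices on all graphs. Third, Theorems 2.8 and 2.9 provide confidence intervals for both targets in (1). Fourth, Theorem 3.1 gives matching lower bounds for all estimators.

Several ingredients come from elsewhere. Chin (2018) separates strong from weak interference. Controlling the reuse of data through noise and mutual information is due to Dwork et al. (2015), Russo and Zou (2020), and Xu and Raginsky (2017), and our noise is a form of randomized response (Warner, 1965). Dagan et al. (2021) weaken interactions by conditioning on the complement of a random set. Lemma A.2 follows an argument of Chatterjee (2007). For independent data, it is known that complexity $o(\sqrt N)$ makes sample splitting unnecessary; see, for example, Chernozhukov et al. (2021).

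*Outline of the Paper.* Section 2 contains the model, the estimators, and their asymptotics. Section 3 contains the lower bounds. All proofs are in the appendix.

## 2 Framework and our Network AIPW Estimators

### 2.1 Model Formulation

For each $i\in[N]=\{1,\dots,N\}$, we observe covariates $C_i$, a treatment $W_i\in\{0,1\}$, and an outcome $Y_i\in[0,1]$. We condition on all covariates and on the network $G$ throughout, so these may depend on each other in any way. Everything may change with $N$ unless it is called fixed. Write

$$
h_i=h_i(W)=\mathbb P(W_i=1\mid W_{-i}),\qquad \varepsilon_i=Y_i-m_i(W).
$$

**Assumption 1.**

1. There is a fixed $c>0$ with $c\le h_i\le 1-c$ for all $i$.
2. There is a centered random vector $U$, independent of $W$, whose covariance matrix has operator norm at most $\lambda$. Given $(W,U)$, the outcomes are independent with means $m_i(W)+U_i$.

The second part expresses that the observed covariates control for confounding. The vector $U$ allows for correlated errors. The treatments need not be independent.

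**Example 2.1.** In the structural equation model of Emmenegger et al. (2025), $m_i(W)=g(W_i,C_i,X_i)$ and $h_i=h(C_i,Z_i)$. The features $X_i$ summarize other units' treatments and covariates, and the features $Z_i$ summarize other units' covariates. Here the treatments are independent given the covariates, and $U=0$.

### 2.2 Treatment Effect and Identification

Let $\mu_i(w)=m_i(w,W_{-i})$ for $w\in\{0,1\}$. Given predictions $\hat\mu_i(w)\in[0,1]$ and $\hat h_i\in[c,1-c]$, the AIPW estimator is

$$
\hat\theta=\frac1N\sum_{i=1}^N\Big(\hat\mu_i(1)-\hat\mu_i(0)+\hat H_i\big(Y_i-\hat\mu_i(W_i)\big)\Big),\qquad \hat H_i=\frac{W_i}{\hat h_i}-\frac{1-W_i}{1-\hat h_i}.\tag{2}
$$

Throughout, $\hat h$ is computed without using the outcomes. It need not be cross-fitted.

Let $\hat\theta^{\rm or}$ and $H_i$ be the oracle versions of $\hat\theta$ and $\hat H_i$, which use $\mu_i$ and $h_i$. Then

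$$
\hat\theta^{\rm or}-\theta_N=\frac1N\sum_{i=1}^NH_i\varepsilon_i.\tag{3}
$$

Hence $\mathbb E[\hat\theta^{\rm or}\mid W]=\theta_N$, which identifies both targets. We measure the nuisance errors by deterministic rates $r_g\ge N^{-1/2}$ and $r_h\ge0$ such that

$$
\frac1N\sum_{i,w}\big(\hat\mu_i(w)-\mu_i(w)\big)^2=O_P(r_g^2),\qquad \frac1N\sum_i(\hat h_i-h_i)^2=O_P(r_h^2).\tag{4}
$$

We call $\hat\theta$ *oracle equivalent* if $\sqrt N(\hat\theta-\hat\theta^{\rm or})$ and both averages in (4) tend to zero in probability.

### 2.3 Close and Weak Ties

For a function $f$ on $\{0,1\}^N$, let $\Delta_jf$ be its value at $w_j=1$ minus its value at $w_j=0$. This is a function of the other coordinates, and bounds on it are meant to hold everywhere.

**Definition 2.2.** An *influence matrix with total $L$* is a nonnegative $N\times N$ matrix $a$ with zero diagonal and row sums at most $L$. A family of functions $(f_i)_{i\in[N]}$ is *$a$-bounded* if $|\Delta_jf_i|\le a_{ij}$ for all $j\ne i$.

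The column sums are unrestricted, so one unit may strongly influence everybody.

**Assumption 2.** There are an integer $D\ge1$ and known sets $\mathcal N_i\subseteq[N]\setminus\{i\}$ of *close ties*, with $|\mathcal N_i|\le D$. There is an influence matrix $a$ with total $L$ and entries at most $L/D$ such that

$$
|\Delta_jm_i|\le a_{ij}\quad\text{and}\quad|\Delta_jh_i|\le a_{ij}\qquad\text{for all } j\notin\mathcal N_i\cup\{i\}.
$$

Close ties may act arbitrarily. The other ties, which we call *weak*, need not be known, and neither do $a$ and $L$. If $m$ and $h$ are bounded by any influence matrix with total $L$, then Assumption 2 holds for every $D$: declare the $D$ largest entries of each row to be close ties, and set them to zero.

**Example 2.3.** Let $G$ be any graph, and let $A$ be its row-normalized adjacency matrix.

1. In Example 2.1, let $X_i=\sum_jA_{ij}\phi(C_j,W_j)$, where $\phi$ takes values in $[0,1]^p$. Let $g$ be $L$-Lipschitz in its last argument for the maximum norm. Then $m$ is $LA$-bounded. We may take $\mathcal N_i$ to be the neighbors of $i$ if there are at most $D$ of them, and empty otherwise. Assumption 2 needs the Lipschitz condition only for units of degree above $D$.
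2. Consider the contagion model $Y=\beta AY+f(W)+\text{noise}$, with $|\beta|<1$ and $f_i(W)\in[0,1]$ depending only on $W_i$. Then $m$ is bounded by the off-diagonal part of $(I-|\beta|A)^{-1}$, which has total $1/(1-|\beta|)$.
3. Suppose the treatments follow an Ising model whose external fields and absolute row sums of interactions are bounded. Then $h$ has overlap and bounded total influence. No high-temperature condition is involved.

### 2.4 Estimation Procedure and Asymptotics

Call $i$ and $j$ *linked* if one is a close tie of the other. Any $n$ units span at most $Dn$ links, so one of them has at most $2D$ links to the rest. Repeatedly placing such a unit last gives an order in which each unit is linked to at most $2D$ earlier units.

**Algorithm 1 (Masked cross-fitting).**

1. Set $K=8D$. In the order above, assign each unit $i$ a fold $k(i)$, uniformly among the folds that contain no unit linked to it. Call the folds $I_1,\dots,I_K$.
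2. Independently for each $i$, set $Y_i^*=3/2$ with probability $(1+2Y_i)/4$, and $Y_i^*=-1/2$ otherwise.
3. For each $k$, let $W^{(k)}$ be $W$ with its entries in $I_k$ set to zero. Let $T_k=\{i\notin I_k:\mathcal N_i\cap I_k=\emptyset\}$.
4. For each $k$, give any learner the covariates, the network, the folds, $W^{(k)}$, and $(Y_i^*)_{i\in T_k}$. It returns $\hat\mu_i(0)$ and $\hat\mu_i(1)$ for $i\in I_k$.
5. Return (2), computed with the original $W$ and $Y$.

Step 2 preserves conditional means. Each unit is missing from at most $D+1$ training sets, so it is used in at least three quarters of them. In Example 2.1, step 4 is an ordinary regression with features computed from $W^{(k)}$.

**Theorem 2.4 (Arbitrary learners on arbitrary networks).** *Let Assumptions 1 and 2 hold, and suppose the predictions of Algorithm 1 satisfy (4). Then*

$$
\sqrt N(\hat\theta-\hat\theta^{\rm or})=O_P\bigg(\sqrt{D+\frac{L^2N}{D}}\Big(r_g+\frac LD\Big)+\sqrt N\,r_gr_h+\sqrt{1+\lambda}\,r_h\bigg).\tag{5}
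$$

*In particular, if $L$ is fixed and $D=\lceil\sqrt N\rceil$, then $\hat\theta$ is oracle equivalent provided that*

$$
r_g=o(N^{-1/4}),\qquad r_gr_h=o(N^{-1/2}),\qquad(1+\lambda)r_h^2\to0 .
$$

Without weak ties, $L=0$ and the first term of (5) is $\sqrt D\,r_g$. This has the same form as the condition linking degree and learning rate in Emmenegger et al. (2025), but no separate degree bound remains.

As is usual in double machine learning, the rate $r_g$ is a hypothesis. Masking misspecifies the regression slightly, because the training outcomes were generated under $W$ and not under $W^{(k)}$. The next result shows that this costs no power of $N$ for any learner. Call the training data of fold $k$ *ideal* if the $Y_i^*$ are generated with $m_i(W^{(k)})$ in place of $m_i(W)$.

**Proposition 2.5.** *Let Assumptions 1 and 2 hold with $L$ fixed and $D=\lceil\sqrt N\log N\rceil$. Suppose that, for some $\beta\in(0,1/2]$, the learner run on ideal data satisfies*

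$$
\frac1N\sum_k\mathbb E\sum_{i\in I_k}\sum_w\big(\hat\mu_i(w)-m_i(w,W^{(k)}_{-i})\big)^2=O(N^{-2\beta}).
$$

*Then (4) holds on the actual data with $r_g=N^{-\beta+\eta}$ for every $\eta>0$. In particular, the first term of (5) vanishes if $\beta>1/4$.*

### 2.5 Estimation without Sample Splitting

Our second estimator trains on all data, and its hypotheses can be verified on every graph. In this subsection the treatments are independent, and $m$ is $a$-bounded for a known influence matrix $a$ with fixed total $L$.

Every principal submatrix of $a$ has a column whose sum is at most $L$. Repeatedly placing the corresponding unit last, we can relabel the units so that

$$
\sum_{i<j}a_{ij}\le L\qquad\text{for all }j.\tag{6}
$$

For neighborhood averages, it suffices to sort the units by decreasing degree.

**Algorithm 2 (Partial averaging).**

1. Using all data, fit an $a$-bounded family $\hat m$ of functions $\hat m_i\colon\{0,1\}^N\to[0,1]$, and fit a vector $\hat h$.
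2. Assign the units to $K$ folds, uniformly and independently of each other, the data, and the fits. Let $F_i$ be the set of units $j>i$ in the fold of $i$.
3. Let $\hat\mu_i(w)$ be the expectation of $\hat m_i$ when $W_i$ is set to $w$ and the treatments $W_j$, $j\in F_i$, are redrawn independently from $\mathrm{Bernoulli}(\hat h_j)$. All other treatments stay as observed.
4. Return (2).

**Theorem 2.6 (Learners of low complexity).** *In the setting of this subsection, let Assumption 1 hold and let $1\le R\le\sqrt N$. Suppose the mutual information between $W$ and $(\hat m,\hat h)$ is $O(R)$, and*

$$
\sum_i\big(\hat m_i(W)-m_i(W)\big)^2+\sum_i(\hat h_i-h_i)^2=O_P(R).\tag{7}
$$

*Then Algorithm 2 with $K=\lceil(N/R^2)^{1/3}\rceil$ satisfies*

$$
\sqrt N(\hat\theta-\hat\theta^{\rm or})=O_P\Big(\big(R/\sqrt N\big)^{1/3}+\sqrt{(1+\lambda)R/N}\Big).
$$

*It is oracle equivalent if $R=o(\sqrt N)$ and $\lambda=O(\sqrt N)$.*

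The information condition holds if the fits can be stored in $O(R)$ bits. Condition (7) concerns only the in-sample error at the observed assignment. It therefore follows from fixed-design regression theory, in which the dependence among the features plays no role.

**Corollary 2.7 (All graphs).** *Consider the first model of Example 2.3, with $L$ fixed. Let $g$ belong to a known class of $[0,1]$-valued functions that are $L$-Lipschitz in the last argument. Let $h$ belong to a known class of $[c,1-c]$-valued functions. Suppose both classes have sup-norm metric entropy $O(\epsilon^{-\gamma})$ for some $\gamma\in(0,2)$. Then Algorithm 2, with least squares over $N^{-1/(2+\gamma)}$-nets of the classes and $R=N^{\gamma/(2+\gamma)}$, is oracle equivalent along every sequence of graphs and covariates.*

Since the sequence is arbitrary, the convergence is uniform over all graphs. For Hölder classes, the entropy condition is the familiar requirement that the smoothness exceed half the dimension.

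### 2.6 Variance Estimator and Confidence Intervals

We use the variance estimator that one would use for the sample-conditional average effect with independent units (Imbens, 2004):

$$
\hat\sigma^2=\frac1N\sum_{i=1}^N\hat H_i^2\big(Y_i-\hat\mu_i(W_i)\big)^2 .
$$

**Theorem 2.8 (Realized direct effect).** *Let Assumption 1 hold, let $\hat\theta$ be oracle equivalent, and let $N^{-1}\sum_i\varepsilon_i^2$ be bounded away from zero in probability. Suppose that either (i) $U=0$, or (ii) the treatments are independent and the vector $\varepsilon$ is independent of $W$. Then*

$$
\sqrt N\,\hat\sigma^{-1}(\hat\theta-\theta_N)\xrightarrow{d}\mathcal N(0,1).
$$

Case (i) permits dependent treatments, and case (ii) permits dependent errors.

The EATE also involves assignments that did not occur, and for it hubs do matter. Let $s_j=\sum_ia_{ij}$ be the total influence exerted by unit $j$, and let $\|\cdot\|$ be the Euclidean norm.

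**Theorem 2.9 (EATE).** *Assume the conditions of Theorem 2.8. Let the treatments be independent, and let $m$ be $a$-bounded with fixed total $L$.*

*(a) We have $\hat\theta-\theta_N^0=O_P(N^{-1/2}+\|s\|/N)$. With $\Phi$ the standard Gaussian distribution function, the interval*

$$
\hat\theta\pm\Big(\Phi^{-1}(1-\alpha/4)\frac{\hat\sigma}{\sqrt N}+\sqrt{2\log(4/\alpha)}\,\frac{\|s\|}N\Big)
$$

*covers $\theta_N^0$ with asymptotic probability at least $1-\alpha$.*

*(b) Suppose in addition that $U=0$, that the variances $\operatorname{Var}(\varepsilon_i\mid W)$ are nonrandom and bounded away from zero, and that $|\Delta_j\Delta_lm_i|\le Ma_{ij}a_{il}$ for distinct $i,j,l$ and a fixed $M$. Let $\Sigma_N^2=\operatorname{Var}(N\hat\theta^{\rm or})$. If $\|s\|\max_js_j=o(\Sigma_N^2)$, then*

$$
N\Sigma_N^{-1}(\hat\theta-\theta_N^0)\xrightarrow{d}\mathcal N(0,1).
$$

The last condition in (b) holds if $\|s\|^2=O(N)$ and $\max_js_j=o(\sqrt N)$. With neighborhood averages on a regular graph of any degree, $s_j\le L$, and the EATE is estimated at the parametric rate.

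## 3 Optimality

The following bounds apply to all estimators, including those that know the family of models in question.

**Theorem 3.1 (Lower bounds).** *In each case below, there is a family of models satisfying Assumption 1 with independent treatments and $U=0$. For every estimator, the stated error is reached or exceeded with probability at least $1/4$ in some model of the family.*

*(a) Let $N$ be a square and $\sigma\in(0,1/8]$. The propensities equal $1/2$, and the total influence is at most $1$. Assumption 2 holds with $D=\sqrt N$ and $L=1$, and some learner in Algorithm 1 attains $r_g=N^{-1/4}$. The hypotheses of Theorem 2.6 can be met with $R=\sqrt N$. The oracle has root mean squared error $2\sigma/\sqrt N$. The unavoidable error for $\theta_N=\theta_N^0$ is $1/(16\sqrt N)$.*

*(b) Let $d\ge2$ divide $N$, and let $r\in[N^{-1/2},1]$. The propensities equal $1/2$. Assumption 2 holds with $D=d$ and $L=0$, and a constant prediction attains $r_g=r$. The unavoidable error for $\theta_N=\theta_N^0$ is $r\sqrt{d/N}/16$.*

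*(c) Let $a$ be any nonzero influence matrix with total $1$. The family $m$ is known and $a$-bounded, and the hypotheses of Theorem 2.6 can be met with $R=1$. The unavoidable error for $\theta_N^0$ is $\|s\|/(8N)$.*

Since $\sigma$ can be arbitrarily small, part (a) shows that $o(N^{-1/4})$ in Theorem 2.4 and $o(\sqrt N)$ in Theorem 2.6 cannot be weakened to $O(N^{-1/4})$ and $O(\sqrt N)$. This is a cost of interference: with independent units and known propensities, any consistent outcome learner suffices. The mechanism is related to the exclusion bias of peer effects regressions (Guryan et al., 2009).

Part (b) shows that the term $\sqrt D\,r_g$ in (5) is sharp. It also shows that $\sqrt N$ is the right number of unrestricted ties. If $d/\sqrt N\to\infty$, we can choose $r=o(N^{-1/4})$ with $r\sqrt d\to\infty$, and then no estimator is $\sqrt N$-consistent.

Part (c), together with the usual $N^{-1/2}$ bound without interference, shows that the rate in Theorem 2.9(a) is optimal for every influence matrix.

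## 4 Conclusion

If the influence a unit receives is bounded, the direct effect can be estimated with machine learning on every network. The outcome learner must converge faster than $N^{-1/4}$, and this requirement cannot be relaxed in general. The realized direct effect is then estimated at the parametric rate with the usual standard errors. For the EATE, the graph enters the optimal rate only through $\|s\|$.

Our results concern direct effects and bounded outcomes. The EATE interval uses a known influence bound and may be conservative. We have not studied finite-sample performance, and we have not optimized the constants in Algorithm 1.

## A Supplementary Lemmata

Write $\xi_i=W_i-h_i$ and $x_+=\max(x,0)$. The symbol $\lesssim$ hides factors that depend only on fixed quantities. We use two standard facts. A centered variable $X$ with range of length at most one satisfies $\mathbb Ee^{tX}\le e^{t^2/8}$ (Hoeffding's lemma). Also,

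$$
\mathrm{KL}\big(\mathrm{Bernoulli}(x)\,\|\,\mathrm{Bernoulli}(y)\big)\le\frac{(x-y)^2}{y(1-y)}.\tag{8}
$$

**Lemma A.1 (Change of measure).** *If $\mathbb E_Qe^X\le1$, then $\mathbb E_PX_+\le\mathrm{KL}(P\|Q)+\log2$.*

*Proof.* The Donsker–Varadhan inequality gives $\mathbb E_PX_+\le\mathrm{KL}(P\|Q)+\log\mathbb E_Qe^{X_+}$, and $e^{X_+}\le1+e^X$. ∎

**Lemma A.2 (Second moment).** *If each $f_i$ is a function of $W_{-i}$, then*

$$
\mathbb E\Big(\sum_i\xi_if_i\Big)^2\le\frac14\sum_{i,j}\|f_i\|_\infty\,\|\Delta_i(\xi_jf_j)\|_\infty .
$$

*Proof.* Every function $F$ of $W$ satisfies $\mathbb E[\xi_iF\mid W_{-i}]=h_i(1-h_i)\Delta_iF$. Hence $\mathbb E[\xi_if_i\,\xi_jf_j]=\mathbb E[h_i(1-h_i)f_i\Delta_i(\xi_jf_j)]$. Sum over $i$ and $j$. ∎

The estimator (2) is the difference of a treated part and a control part. We analyze the treated part. The argument for the control part is the same, with $1-W_i$, $1-h_i$, and $1-\hat h_i$ in the weights. From now on, write

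$$
\mu_i=\mu_i(1),\qquad\hat\mu_i=\hat\mu_i(1),\qquad\delta_i=\hat\mu_i-\mu_i,\qquad e_i=W_i(1/h_i-1/\hat h_i).
$$

Note that $\|e\|\le c^{-2}\|\hat h-h\|$.

**Lemma A.3 (Decomposition).** *The treated part of $N(\hat\theta-\hat\theta^{\rm or})$ equals*

$$
-\sum_i\frac{\xi_i\delta_i}{h_i}+\sum_ie_i\delta_i-\sum_ie_i\varepsilon_i.\tag{9}
$$

*The last sum is $O_P\big(\sqrt{(1+\lambda)N}\,r_h\big)$.*

*Proof.* Since $W_iY_i=W_i(\mu_i+\varepsilon_i)$, we have

$$
\hat\mu_i+\frac{W_i(Y_i-\hat\mu_i)}{\hat h_i}-\mu_i-\frac{W_i(Y_i-\mu_i)}{h_i}=\delta_i\Big(1-\frac{W_i}{\hat h_i}\Big)-e_i\varepsilon_i .
$$

Moreover, $1-W_i/\hat h_i=-\xi_i/h_i+e_i$, which gives (9). Given $W$ and $\hat h$, the vector $\varepsilon$ is centered, and its covariance matrix has norm at most $\lambda+1$. Chebyshev's inequality gives the second claim. ∎

## B Proofs of Theorem 2.4 and Proposition 2.5

Let $b_{ik}=\sum_{j\in I_k}a_{ij}$ be the weak influence of fold $k$ on unit $i$. Put $b_i=b_{i,k(i)}$ and $J=D+L^2N/D$.

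**Lemma B.1 (The folds spread the weak ties).** *For every $i$,*

$$
\mathbb E\sum_kb_{ik}^2\le\frac{2L^2}D,\qquad\mathbb Eb_i^2\le\frac{L^2}{D^2}.
$$

*Proof.* Each unit chooses uniformly among at least $6D$ folds, whatever the earlier choices were. Thus two distinct units share a fold with probability at most $1/(6D)$, and three distinct units do so with probability at most $1/(6D)^2$. Also $\sum_ja_{ij}^2\le L^2/D$ and $a_{ii}=0$. Expanding the squares gives

$$
\mathbb E\sum_kb_{ik}^2\le\frac{L^2}D+\frac{L^2}{6D},\qquad \mathbb Eb_i^2\le\frac1{6D}\cdot\frac{L^2}D+\frac{L^2}{36D^2}.\qquad∎
$$

For $i\in I_k$, define

$$
\mu_i^*=m_i(1,W^{(k)}_{-i}),\qquad h_i^*=h_i(W^{(k)}),\qquad z_i=\mu_i-\mu_i^*,\qquad\delta_i^*=\hat\mu_i-\mu_i^* .
$$

No close tie of $i$ lies in its own fold, so

$$
|z_i|\le b_i,\qquad|h_i-h_i^*|\le b_i.\tag{10}
$$

Let $\mathcal F_k$ be generated by the folds, $U$, the treatments outside $I_k$, and the internal randomness of the learner. Let $P_k$ be the conditional law of $\big((W_i)_{i\in I_k},(Y_i^*)_{i\in T_k}\big)$ given $\mathcal F_k$. Put

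$$
\pi_i(w)=\tfrac14\big(1+2(m_i(w)+U_i)\big).
$$

Every $w$ has positive probability and $U$ is independent of $W$. Hence, almost surely, $\pi_i(w)\in[1/4,3/4]$ for all $w$.

Let $Q_k$ be the law under which the same variables are all independent, with $W_i\sim\mathrm{Bernoulli}(h_i^*)$ and with $Y_i^*=3/2$ having probability $\pi_i(W^{(k)})$. These probabilities are $\mathcal F_k$-measurable. Under $Q_k$, the learner knows nothing about the treatments in its fold.

**Lemma B.2 (Total leakage).** *We have $\sum_k\mathbb E\,\mathrm{KL}(P_k\|Q_k)\lesssim L^2N/D$.*

*Proof.* We use the chain rule, revealing first the treatments in $I_k$ and then the training outcomes.

Let $i\in I_k$. Given $\mathcal F_k$ and the treatments revealed so far, the probability of $W_i=1$ is an average of values $h_i(w)$, where $w$ agrees with $W$ outside $I_k$. It is therefore within $b_{ik}$ of $h_i^*$. By (8), this step contributes at most $2b_{ik}^2/c$.

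Given $\mathcal F_k$ and $W$, the $Y_i^*$ are independent and equal $3/2$ with probability $\pi_i(W)$. If $i\in T_k$, neither $i$ nor any of its close ties lies in $I_k$, so $|\pi_i(W)-\pi_i(W^{(k)})|\le b_{ik}/2$. By (8), this unit contributes at most $4b_{ik}^2/3$.

Thus $\mathrm{KL}(P_k\|Q_k)\le(2/c)\sum_{i=1}^Nb_{ik}^2$. Now apply Lemma B.1. ∎

*Proof of Theorem 2.4.* Put $\rho=r_g+L/D$. By (4), (10), and Lemma B.1,

$$
\|b\|=O_P(L\sqrt N/D),\qquad\|\delta^*\|\le\|\delta\|+\|b\|=O_P(\sqrt N\rho),
$$

where $b=(b_i)_{i\in[N]}$. The second sum in (9) is $O_P(Nr_gr_h)$ by Cauchy–Schwarz, and Lemma A.3 bounds the third. It remains to show that the first is $O_P(\sqrt{JN}\rho)$. Since $\delta_i=\delta_i^*-z_i$,

$$
\sum_i\frac{\xi_i\delta_i}{h_i}=\underbrace{\sum_i(W_i-h_i^*)\frac{\delta_i^*}{h_i^*}}_{S_1}+\underbrace{\sum_iW_i\Big(\frac1{h_i}-\frac1{h_i^*}\Big)\delta_i^*}_{S_2}-\underbrace{\sum_i\frac{\xi_iz_i}{h_i}}_{S_3}.
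$$

*The term $S_1$.* Let $u_i=\delta_i^*/h_i^*$, $M_k=\sum_{i\in I_k}(W_i-h_i^*)u_i$, and $V_k=\sum_{i\in I_k}u_i^2$. For $i\in I_k$, the value $u_i$ is determined by $\mathcal F_k$ and $(Y_j^*)_{j\in T_k}$. Hoeffding's lemma therefore gives, for every $t>0$,

$$
\mathbb E_{Q_k}\exp(\pm tM_k-t^2V_k/8)\le1 .
$$

Apply Lemma A.1 conditionally on $\mathcal F_k$, for both signs, and sum over $k$. By Lemma B.2,

$$
\mathbb E\sum_k\big(t|M_k|-t^2V_k/8\big)_+\le2\sum_k\mathbb E\,\mathrm{KL}(P_k\|Q_k)+2K\log2\lesssim J .
$$

Consequently $|S_1|\le t\|u\|^2/8+O_P(J/t)$. Since $\|u\|^2=O_P(N\rho^2)$, the choice $t=\sqrt{J/(N\rho^2)}$ gives $S_1=O_P(\sqrt{JN}\rho)$.

*The term $S_2$.* By (10), $|S_2|\le c^{-2}\|b\|\,\|\delta^*\|$. This is $O_P(\sqrt{JN}\rho)$ because $L^2N/D^2\le J$.

*The term $S_3$.* This term does not involve the learner. Condition on the folds and apply Lemma A.2 with $f_i=z_i/h_i$, so that $\|f_i\|_\infty\le b_i/c$. The function $\xi_jf_j=(W_j/h_j-1)z_j$ is bounded by $b_j/c$. Thus $\|\Delta_i(\xi_jf_j)\|_\infty\lesssim b_j$ for all $i$.

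If $i\notin\mathcal N_j\cup\{j\}$, then $|\Delta_i(W_j/h_j)|\le a_{ji}/c^2$ and $|\Delta_iz_j|\le2a_{ji}$. Since $|z_j|\le1$, we also have $\|\Delta_i(\xi_jf_j)\|_\infty\lesssim a_{ji}$ for these $i$. By Lemma B.1 and Cauchy–Schwarz,

$$
\mathbb ES_3^2\lesssim\sum_j\mathbb E\Big[b_j\sum_{i\in\mathcal N_j\cup\{j\}}b_i+\sum_ia_{ji}b_i\Big]\le N\Big((D+1)\frac{L^2}{D^2}+\frac{L^2}D\Big)\lesssim J .
$$

As $\sqrt N\rho\ge1$, this gives $S_3=O_P(\sqrt{JN}\rho)$ and proves (5).

For fixed $L$ and $D=\lceil\sqrt N\rceil$, we have $J\lesssim\sqrt N$ and $\rho\lesssim r_g$, which gives the last claim. ∎

*Proof of Proposition 2.5.* We may assume $L>0$. Each unit joins a given fold with conditional probability at most $1/(6D)$. Since $Da_{ij}/L\le1$ and $e^x-1\le2x$ on $[0,1]$,

$$
\mathbb E\exp(Db_{ik}/L)\le\prod_j\Big(1+\frac{a_{ij}}{3L}\Big)\le e^{1/3}.
$$

By a union bound, the event $\mathcal E=\{\max_{i,k}b_{ik}\le3L\log N/D\}$ has probability tending to one. On $\mathcal E$, we have $\sum_ib_{ik}^2\le9L^2$ for all $k$.

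Fix $q\ge2$, and condition on $\mathcal F_k$ and $W$. The likelihood ratio $\Lambda_k$ of the actual to the ideal training outcomes is a product of factors $1+x_i$. Under the ideal law, the $x_i$ are independent and centered, with $|x_i|\le\min(2b_{ik},2)$. Since $(1+x)^q\le1+qx+O(x^2)$ on $[-1,2]$, the conditional $q$th moment of $\Lambda_k$ under the ideal law is bounded on $\mathcal E$.

Let $B_k\le2N$ be the sum of squared errors of fold $k$ in the statement. Hölder's inequality gives

$$
\mathbb E[1_{\mathcal E}B_k]=\mathbb E_{\rm ideal}[1_{\mathcal E}\Lambda_kB_k]\lesssim N^{1/q}(\mathbb E_{\rm ideal}B_k)^{1-1/q}.
$$

By concavity, and because $N^{1-2\beta}\ge1$, we obtain $\mathbb E[1_{\mathcal E}\sum_kB_k]\lesssim(NK)^{1/q}N^{1-2\beta}$. Replacing $W^{(k)}$ by $W$ in the prediction target adds at most a multiple of $\|b\|^2=O_P(1)$, by (10). Choosing $q$ large proves the first claim. The second follows from $J\lesssim\sqrt N\log N$. ∎

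## C Proofs of Theorem 2.6 and Corollary 2.7

Let $a^+$ be the strictly upper triangular part of $a$. By (6), its row and column sums are at most $L$. Schur's test gives

$$
\|a^+\|_{\rm op}\le L.\tag{11}
$$

Let $\Pi_i$ average a function of $W$ over $(W_j)_{j\in F_i}$ under the true law, and let $\hat\Pi_i$ do the same under $\hat h$. Call a family $(v_i)$ of functions of $W$ *adapted* if $v_i$ does not depend on $(W_j)_{j\in F_i}$. Call it *predictable* if $v_i$ does not depend on $W_i$ either.

**Lemma C.1.** *Let $u$, $v$, and $f$ be families of functions of $W$ that are determined by the folds and the fit $(\hat m,\hat h)$. Suppose that, for every value of the folds and the fit, $u$ is predictable, $v$ is adapted, and $f$ is $2a$-bounded. Then, for every fixed $\kappa>0$,*

$$
\Big|\sum_i\xi_iu_i\Big|\le\kappa\|u\|^2+O_P(KR),\qquad\Big|\sum_iv_i(f_i-\Pi_if_i)\Big|\le\kappa\|v\|^2+O_P(KR).
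$$

*Proof.* Fix the folds, and first treat the fit as nonrandom. Condition on the treatments outside fold $I_k$, and reveal those inside in increasing order. Then $u_i$ is known before $W_i$ is revealed. Repeated use of Hoeffding's lemma gives

$$
\mathbb E\exp\Big(\sum_{i\in I_k}\big(t\xi_iu_i-t^2u_i^2/8\big)\Big)\le1\qquad(t\in\mathbb R).
$$

By convexity, the same bound holds for the average of these $K$ exponents. Taking $t=\pm8\kappa$ yields

$$
\mathbb E\exp\Big(\frac{8\kappa}K\Big(\pm\sum_i\xi_iu_i-\kappa\|u\|^2\Big)\Big)\le1 .
$$

Apply Lemma A.1 with $P$ the joint law of $W$ and the fit, and $Q$ the product of their marginal laws. Then $\mathrm{KL}(P\|Q)$ is the mutual information, which is $O(R)$. The first claim follows from Markov's inequality.

Averaging out the treatments in $F_i$ one at a time, starting with the last, gives

$$
f_i-\Pi_if_i=\sum_{j\in F_i}\xi_j\,\Pi_j\Delta_jf_i .
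$$

Hence the second sum equals $\sum_j\xi_j\Gamma_j$, where $\Gamma_j=\sum_{i:\,j\in F_i}v_i\,\Pi_j\Delta_jf_i$. If $j\in F_i$, then $F_j\cup\{j\}\subseteq F_i$, so $\Gamma$ is predictable. Moreover $|\Gamma_j|\le2\sum_{i<j}a_{ij}|v_i|$, and (11) gives $\|\Gamma\|\le2L\|v\|$. The second claim now follows from the first. ∎

*Proof of Theorem 2.6.* Let $\tilde\mu_i=\hat m_i(1,W_{-i})$, so that $\hat\mu_i=\hat\Pi_i\tilde\mu_i$. In this proof, define

$$
f_i=\tilde\mu_i-\mu_i,\qquad q_i=\Pi_if_i,\qquad z_i=\mu_i-\Pi_i\mu_i,\qquad\delta_i^\circ=\hat\Pi_i\tilde\mu_i-\Pi_i\mu_i .
$$

Then $\delta_i=\delta_i^\circ-z_i$. The families $q$ and $\delta^\circ$ are predictable, and $f$ is $2a$-bounded.

*Step 1: from in-sample error to prediction error.* By (7), $\sum_iW_if_i^2=O_P(R)$. Since $h_i=W_i-\xi_i$,

$$
c\|q\|^2\le\sum_ih_iq_i^2=\sum_iW_iq_if_i-\sum_iW_iq_i(f_i-\Pi_if_i)-\sum_i\xi_iq_i^2 .
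$$

The first sum on the right is at most $\frac c4\|q\|^2+c^{-1}\sum_iW_if_i^2$. Lemma C.1 with $v_i=W_iq_i$ bounds the absolute value of the second by $\frac c4\|q\|^2+O_P(KR)$. With $u_i=q_i^2$, it gives the same bound for the third, because $|q_i|\le1$. Therefore $\|q\|^2=O_P(KR)$.

Changing the law of one redrawn treatment at a time shows that

$$
|\delta_i^\circ-q_i|=|(\hat\Pi_i-\Pi_i)\tilde\mu_i|\le\sum_{j>i}a_{ij}|\hat h_j-h_j| .
$$

By (11) and (7), $\|\delta^\circ\|^2=O_P(KR)$.

*Step 2: the cost of averaging.* Let $b_i=\sum_{j\in F_i}a_{ij}$. Then $|z_i|\le b_i\le L$ and $\mathbb Eb_i\le L/K$. We have $\Delta_j(\xi_jz_j)=z_j$, and $|\Delta_i(\xi_jz_j)|\le2a_{ji}$ for $i\ne j$. Lemma A.2, applied conditionally on the folds, gives

$$
\mathbb E\Big(\sum_i\frac{\xi_iz_i}{h_i}\Big)^2\lesssim\sum_j\mathbb E\Big[b_j^2+\sum_ia_{ji}b_i\Big]\lesssim\frac NK .
$$

Likewise, $\mathbb E\|z\|^2\lesssim N/K$.

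*Step 3: conclusion.* Expression (9) equals

$$
-\sum_i\frac{\xi_i\delta_i^\circ}{h_i}+\sum_ie_i\delta_i^\circ-\sum_ie_i(\mu_i-\Pi_i\mu_i)+\sum_i\frac{\xi_iz_i}{h_i}-\sum_ie_i\varepsilon_i .
$$

The family $e$ is adapted, and $\|e\|^2=O_P(R)$. The first and third sums are $O_P(KR)$ by Lemma C.1 and Step 1. So is the second, by Cauchy–Schwarz. The fourth is $O_P(\sqrt{N/K})$ by Step 2, and the fifth is $O_P(\sqrt{(1+\lambda)R})$ by Lemma A.3.

Our choice of $K$ makes both $KR$ and $\sqrt{N/K}$ of order $(NR)^{1/3}$. Dividing by $\sqrt N$ gives the stated bound. Finally, $\|\delta\|^2=O_P(KR+N/K)$, which is $o_P(N)$ if $R=o(\sqrt N)$. ∎

*Proof of Corollary 2.7.* Choose the nets inside the classes, so that every candidate $\hat m$ is $LA$-bounded. The nets have logarithmic size $O(R)$, which bounds the mutual information.

To check (7), condition on $W$ and identify each candidate with its vector of values at the observed design. The errors are independent, so $\mathbb E\exp(\pm2\langle\varepsilon,v\rangle-\|v\|^2/2)\le1$ for every fixed vector $v$. A union bound over the candidates $m'$ gives

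$$
\max_{m'}\big(2|\langle\varepsilon,m'-m\rangle|-\|m'-m\|^2/2\big)_+=O_P(R).
$$

Some candidate $m^\circ$ satisfies $\|m^\circ-m\|^2\le N\cdot N^{-2/(2+\gamma)}=R$. By the definition of least squares,

$$
\|\hat m-m\|^2\le\|m^\circ-m\|^2+2\langle\varepsilon,\hat m-m\rangle-2\langle\varepsilon,m^\circ-m\rangle\le\tfrac12\|\hat m-m\|^2+O_P(R).
$$

The same argument, with the independent errors $\xi_i$ and without conditioning on $W$, applies to $\hat h$. Since $\gamma<2$, we have $R=o(\sqrt N)$, and Theorem 2.6 applies. ∎

## D Proofs of Theorems 2.8 and 2.9

*Proof of Theorem 2.8.* Condition on $W$ in case (i), and on $\varepsilon$ in case (ii). In both cases the variables $\zeta_i=H_i\varepsilon_i$ are then independent, centered, and bounded by $1/c$. Let $v_N$ be the average of their conditional variances.

By Chebyshev's inequality, $N^{-1}\sum_i\zeta_i^2-v_N=O_P(N^{-1/2})$. Since $|H_i|\ge1$, it follows that $v_N$ is bounded away from zero in probability. By the Berry–Esseen theorem, the conditional distribution function of $\sum_i\zeta_i/\sqrt{Nv_N}$ is within $O((Nv_N)^{-1/2})$ of $\Phi$. This statistic therefore converges to $\mathcal N(0,1)$ unconditionally.

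Each summand of $\hat\sigma^2$ is Lipschitz in $(\hat h_i,\hat\mu_i(W_i))$. Mean square consistency of the predictions thus gives $\hat\sigma^2-N^{-1}\sum_i\zeta_i^2=o_P(1)$. The claim follows from (3) and Slutsky's lemma. ∎

*Proof of Theorem 2.9.* Let $F=N\theta_N=\sum_i\Delta_im_i$. Then $|\Delta_jF|\le2s_j$, and McDiarmid's inequality gives

$$
\mathbb P(|F-\mathbb EF|>t\|s\|)\le2e^{-t^2/2}.
$$

Together with Theorem 2.8 and a union bound, this proves (a).

For (b), let $\gamma_j=\mathbb E[\Delta_jF\mid W_1,\dots,W_{j-1}]$ and $\sigma_i^2=\operatorname{Var}(\varepsilon_i\mid W)$. Then

$$
N(\hat\theta^{\rm or}-\theta_N^0)=\sum_j\xi_j\gamma_j+\sum_iH_i\varepsilon_i .
$$

This is a sum of martingale differences if we reveal first the treatments and then the outcomes. Their conditional variances add up to

$$
V=\sum_jh_j(1-h_j)\gamma_j^2+\sum_iH_i^2\sigma_i^2,
$$

and $\mathbb EV=\Sigma_N^2\gtrsim N$. The differences are bounded by $2\max_js_j+1/c=o(\Sigma_N)$.

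We have $|\gamma_j|\le2s_j$ and $|\Delta_l\gamma_j|\le2M(a^\top a)_{lj}$. Hence $|\Delta_lV|\lesssim1+(a^\top as)_l$. Schur's test gives $\|a\|_{\rm op}^2\le L\max_js_j$. By the Efron–Stein inequality,

$$
\operatorname{Var}V\lesssim N+\|a^\top as\|^2\lesssim N+\|s\|^2\max_js_j^2=o(\Sigma_N^4).
$$

After division by $\Sigma_N$, the differences are uniformly $o(1)$, and their conditional variances sum to $1+o_P(1)$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives the Gaussian limit for the oracle. Finally, $N(\hat\theta-\hat\theta^{\rm or})=o_P(\sqrt N)=o_P(\Sigma_N)$. ∎

## E Proof of Theorem 3.1

We use Le Cam's method. Suppose two mixtures of models are within total variation distance $1/2$, and the target is constant on each, with values $2\eta$ apart. Then every estimator errs by at least $\eta$ with probability at least $1/4$ in some model.

**Lemma E.1 (Hidden shifts).** *Let $\alpha_1,\dots,\alpha_n$ be independent of each other and of $W$, with density $\nu(x)=4\cos^2(2\pi(x-1/2))$ on $[1/4,3/4]$. Let $S_1,\dots,S_n$ be functions of $W$ with $\sum_\ell\mathbb ES_\ell^2\le1/256$. Then the laws of $(W,\alpha)$ and $(W,\alpha+S)$ are within total variation distance $1/2$.*

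*Proof.* The function $\sqrt\nu$ is absolutely continuous on $\mathbb R$, and its derivative has squared $L^2$ norm $4\pi^2$. Thus

$$
\int\big(\sqrt{\nu(x)}-\sqrt{\nu(x-t)}\big)^2dx\le4\pi^2t^2 .
$$

Squared Hellinger distance is subadditive over products, and total variation distance is at most Hellinger distance. Averaging over $W$ gives the bound $2\pi/16<1/2$. ∎

In parts (a) and (b), the network consists of disjoint cliques of size $d$, and the treatments are independent fair coins. The outcomes are $Y_i=m_i(W)+\varepsilon_i$, where the $\varepsilon_i=\pm\sigma$ are independent symmetric errors with $\sigma\le1/8$. Clique $\ell$ has a parameter $\alpha_\ell\in[1/4,3/4]$, and we mix over these parameters with the density $\nu$. In both constructions, all outcomes lie in $[0,1]$.

*Proof of (a).* Let $d=\sqrt N$. For $i$ in clique $\ell$, put

$$
m_i(W)=\alpha_\ell+S_\ell,\qquad S_\ell=\frac td\sum_{j\in\text{clique }\ell}\Big(W_j-\frac12\Big),\qquad t\in\Big\{0,\frac18\Big\}.
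$$

Then $\theta_N=t/\sqrt N$. The data are a function of $(W,\alpha+S,\varepsilon)$, and $\sum_\ell\mathbb ES_\ell^2=t^2/4\le1/256$. Lemma E.1 gives the lower bound. The error of the oracle follows from (3), since $H_i=\pm2$.

It remains to check the hypotheses. Take $\hat h_i=1/2$, no close ties, and $a_{ij}=1/d$ for distinct members of a clique. Then $m$ is $a$-bounded, and Assumption 2 holds with $D=d$ and $L=1$.

In Algorithm 1, predict by the average of $Y^*$ over the unit's clique members outside its fold, clipped to $[0,1]$. If there are none, predict $1/2$. The number of these members is $\mathrm{Binomial}(d-1,\,1-1/(8d))$. Given $W$, each $Y_j^*$ has variance at most one and mean within $1/d$ of $\mu_i(w)$. The mean squared error is therefore $O(1/d)$, which gives $r_g=N^{-1/4}$.

For Theorem 2.6, let $\hat m_i$ be the constant function equal to the clique's mean outcome, rounded down to a multiple of $d^{-1/2}$. Then (7) holds with $R=N/d=\sqrt N$. For each clique, $\sqrt d\,\hat m_i$ is an integer-valued variable of bounded variance, so it has bounded entropy. There are $d$ cliques, so the mutual information is $O(\sqrt N)$. ∎

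*Proof of (b).* Let $\omega_j=2W_j-1$, and let $\Omega_\ell$ be the product of the $\omega_j$ over clique $\ell$. For $i$ in clique $\ell$, put

$$
m_i(W)=\frac12+r\,\omega_i\Omega_\ell\Big(\alpha_\ell+t\Omega_\ell-\frac12\Big),\qquad t\in\Big\{0,\frac1{16}\sqrt{d/N}\Big\}.
$$

The product $\omega_i\Omega_\ell$ does not depend on $W_i$, and $\Omega_\ell^2=1$. Hence $\theta_N=2rt$. With $S_\ell=t\Omega_\ell$, the data are a function of $(W,\alpha+S,\varepsilon)$, and $\sum_\ell S_\ell^2=t^2N/d\le1/256$. Lemma E.1 gives the lower bound.

Declaring the other clique members to be close ties verifies Assumption 2. The constant prediction $1/2$ has error at most $r$. ∎

*Proof of (c).* Let $Y_i=m_i(W)=W_i\sum_ja_{ij}W_j$. Consider the two propensity vectors

$$
h_j^\pm=\frac12\pm\frac{s_j}{8\|s\|}\in\Big[\frac38,\frac58\Big].
$$

Since $\theta_N^0=N^{-1}\sum_js_jh_j$, the two values of the EATE differ by $\|s\|/(4N)$. By (8), the Kullback–Leibler divergence between the two laws of the data is at most $\frac1{16}\cdot\frac{64}{15}=\frac4{15}$. By Pinsker's inequality, their total variation distance is below $1/2$, which gives the lower bound.

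The nonrandom fits $\hat m=m$ and $\hat h_j=1/2$ meet the hypotheses of Theorem 2.6 with $R=1$. ∎
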